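\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\ccap}{\mathsf{cap}}
\newcommand{\Cst}{C_{\mathrm{st}}}
\newcommand{\into}[1]{({\to}\,#1)}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{Capacity of dynamical storage systems\\ under arbitrary repair protocols}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study distributed storage with random node failures and time-averaged bandwidth constraints, a model due to Elishco and Barg, and we allow arbitrary point-to-point repair protocols. Repair may be delayed, proactive, relayed, interactive or nonlinear, and surviving nodes may rewrite their contents. As our main result we show that, for every number of nodes, fault tolerance and node size, the capacity of a homogeneous network equals the cut-set value of Dimakis et al. The tradeoff of regenerating codes is therefore a limit on all such protocols. For an arbitrary heterogeneous network with Markov failures, we show that the capacity is the limit of explicit linear programs, with an explicit error bound, and that finite-state linear codes approach it. We obtain exact formulas for networks with two-way bandwidth limits and for the state-aware fixed-cost model. Finally, we show that the largest possible ratio of dynamical to static capacity on $n$ nodes with memoryless failures is exactly $n-1$.
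\end{abstract}

\section{Introduction}

The theory of node repair rests on a formula of Dimakis et al.\ \cite{DGWWR}. Suppose that each of $n$ nodes stores $\alpha$ units of data, that any $k$ nodes must determine the file, and that a failed node is replaced by a newcomer which downloads $\gamma/(n-1)$ units from each survivor. Then the largest possible file size is
\begin{equation}\label{eq:dim}
C_{n,k}(\alpha,\gamma)=\sum_{i=1}^k\min\Big\{\alpha,\frac{n-i}{n-1}\,\gamma\Big\}.
\end{equation}
This formula is derived for one rigid procedure. Every failure is repaired at once, the amounts transmitted never change, and only the newcomer receives data. The same procedure underlies the work on exact repair, including the recent converse in \cite{Tian}.

Storage systems need not follow this procedure. Lazy repair \cite{Silb} and liquid storage \cite{Liquid} save traffic by postponing repairs, and the algorithms of \cite{LR} also move data between healthy nodes. Luby \cite{Luby} pointed out that the proof of \eqref{eq:dim} says nothing about such schemes, and that the bound is false if the failures are known in advance. For random failures he proved a bound on the data read by any repairer. That bound is known to be tight in the limit of many nodes and vanishing overhead \cite{LR}. For finite $n$, the comparisons we know of are within restricted families of schemes. Kermarrec et al.\ \cite{KLS} showed that delaying repair does not help cooperative regenerating codes at the two extreme points of their tradeoff. Threshold policies were optimized in \cite{Calis}, and history-dependent selection of helpers was studied in \cite{AW}.

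Elishco and Barg \cite{EB} posed the question as a capacity problem for a finite network, in which nodes fail at random and bandwidth is constrained only on average over time. They bounded the capacity from above for unlimited node size, assuming that the downloads depend only on the order of the latest failures. In the homogeneous case their bound leaves no room for a gain. In the two-group fixed-cost model of \cite{AKG}, they showed that the capacity exceeds the static value. They left open the optimal choice of the downloads and the treatment of more than two groups, of general failure probabilities, and of failures that depend on the past. Earlier work on heterogeneous networks fixes the downloads \cite{Ernvall} or optimizes a single repair \cite{Gerami}.

In this work we determine the capacity without prescribing the repair procedure. Any node may send data to any other, and every transmitted bit is counted. We prove that \eqref{eq:dim} is then the exact capacity of a homogeneous network for all $n,k,\alpha$ and $\gamma$, where $\gamma$ is the average traffic per failure. For general networks we prove a coding theorem that gives the capacity, and a protocol that approaches it, to any prescribed accuracy. This theorem covers all the cases just listed. In contrast to the homogeneous case, the use of history can raise the capacity of a heterogeneous network by an unbounded factor.

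Our method is to track the joint entropy of every set of nodes. In the long run, the rate at which failures destroy the entropy of a set cannot exceed the traffic entering it. The argument relies on the unpredictability of the next failure, which is also the source of the bound in \cite{Luby}. In the homogeneous case we combine it with symmetrization, as in \cite{Ernvall} and \cite[Lemma 3]{EB}.

In Section \ref{sec:model} we define the model and reduce both converse and achievability arguments to statements about set functions. Section \ref{sec:hom} treats homogeneous networks, and Section \ref{sec:gen} gives the general coding theorem. Sections \ref{sec:fixed} and \ref{sec:mem} derive exact formulas for heterogeneous networks with two-way budgets and with a state-aware data collector. In Section \ref{sec:gain} we find the largest possible gain over static repair.

\section{Model Definition}\label{sec:model}

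\subsection{Evolution of the network}

A storage network $\cN$ has node set $V=\{1,\dots,n\}$, $n\ge2$, node sizes $\alpha_v\in(0,\infty)$, and a retrieval parameter $1\le k\le n$. We write $\alpha(S)=\sum_{v\in S}\alpha_v$ and $A=\alpha(V)$. The network has three further components.

\emph{Failures.} Let $(Z_t)_{t\ge0}$ be a stationary, irreducible, aperiodic Markov chain with finitely many states. The node that fails in round $t\ge1$ is $s_t=s(Z_t)$, where $s$ maps the states onto $V$. This allows, for instance, a recently repaired node to be less likely to fail. The failures are \emph{memoryless} if $Z_t=s_t$ are independent with $\Pr(s_t=v)=p_v>0$, and \emph{uniform} if in addition $p_v=1/n$. Independent Poisson failures with rates $\lambda_v$ are memoryless, with $p_v$ proportional to $\lambda_v$. In that case a round comprises everything that happens from one failure to the next. The failure times are independent of $(s_t)$ and can be included in the random coins introduced below.

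\emph{Links.} In a round in which $v$ fails, data may be sent over a set $E_v$ of directed links. We assume that $E_v$ contains a path from every node to $v$. Under \emph{unrestricted repair}, $E_v$ consists of all ordered pairs of distinct nodes. Under \emph{newcomer repair}, $E_v=\{(u,v):u\ne v\}$. The latter is the setting of \cite{DGWWR,EB}.

\emph{Budget.} A \emph{traffic matrix} $g$ assigns a number $g(u,v)\ge0$ to each ordered pair of distinct nodes. The traffic entering a set $S\subseteq V$ is
\[
g\into{S}=\sum_{u\notin S}\sum_{v\in S}g(u,v).
\]
The budget is a finite list of constraints $\sum_{u,v}a_j(u,v)g(u,v)\le1$ with $a_j\ge0$. We denote the largest of the left-hand sides by $\|g\|$. This function is monotone, subadditive and positively homogeneous. The constraints used in \cite{EB} are the \emph{upload budgets} $\sum_v g(u,v)\le\beta_u$.

A \emph{protocol} fixes a unit of $\ell\ge1$ bits. A file of size $M$ is a uniformly random string $X$ of $\ell M$ bits. The content $W_v(t)$ of node $v$ after round $t$ takes at most $2^{\ell\alpha_v}$ values. All nodes know the history $\cF_t=(R,Z_0,\dots,Z_t)$, where $R$ denotes the random coins of the protocol. The file, the coins and the failure process are independent. The initial contents are functions of $(X,\cF_0)$, and round $t$ proceeds as follows.
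\begin{enumerate}
\item The content of $s_t$ is erased.
\item A controller announces a message $Y_t$, which is any function of $(X,\cF_t)$.
\item A finite sequence of bits is sent over links in $E_{s_t}$. The sender and receiver of each bit are determined by $(\cF_t,Y_t)$. Each bit is a function of $(\cF_t,Y_t)$, the sender's content, and the bits that the sender has received so far in the round.
\item Every node replaces its content by a function of $(\cF_t,Y_t)$, its content, and the bits that it has received in the round.
\end{enumerate}
Let $G_t(u,v)$ be the number of bits sent from $u$ to $v$ in round $t$, divided by $\ell$. The controller is included so that the converse results cover schedules that depend on the data. Our constructions do not use it.

\subsection{Data retrieval and network capacity}

\begin{definition}\label{def:cap}
Let $0<\eps\le1/2$. A protocol is \textbf{$\eps$-good} if
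\begin{enumerate}
\item[(i)] each $Y_t$ takes at most $2^{\eps\ell}$ values, with $Y_0$ constant;
\item[(ii)] for every $t\ge 0$ and every $k$-set $D\subseteq V$, the file can be recovered from $(W_D(t),Y_t,\cF_t)$ with error probability at most $\eps$;
\item[(iii)] $\limsup_{N\to\infty}\big\|\frac1N\sum_{t=1}^NG_t\big\|\le1$ almost surely.
\end{enumerate}
The \textbf{capacity} $\ccap(\cN)$ is the limit, as $\eps\to0$, of the supremum of the file sizes of $\eps$-good protocols.
\end{definition}

Thus $n-k$ is the fault tolerance that is guaranteed at all times. For $k=n$ we require only that the file is not lost. A lazy scheme that uses an $(n,k_0)$ MDS code and repairs once $j$ nodes are empty satisfies (ii) with $k=k_0+j-1$. The protocols that we construct have zero error for every failure sequence.

\subsection{Network evolution as a sequence of profiles}

\begin{definition}
A \textbf{profile} is a function $f$ on the subsets of $V$ such that $f(\emptyset)=0$ and $0\le f(S\cup v)-f(S)\le\alpha_v$ for all $S$ and $v$. It is an \textbf{$M$-profile} if $f(D)=M$ whenever $|D|\ge k$.
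\end{definition}

Averages and limits of profiles are profiles. The next lemma associates a sequence of profiles with any protocol.

\begin{lemma}\label{lem:ent}
For an $\eps$-good protocol with file size $M$, there are profiles $f_t\le M$ and traffic matrices $g_t$, both functions of $\cF_t$, with the following properties. The matrix $g_t$ is supported on $E_{s_t}$ and has entries at most $A$. Moreover,
\begin{align}
f_t(S)&\le f_{t-1}(S\setminus s_t)+g_t\into{S}+\eps &&\text{for all }S\subseteq V,\label{eq:step}\\
\E f_t(D)&\ge M-\delta &&\text{for }|D|\ge k,\label{eq:fano}
\end{align}
and
\begin{equation}\label{eq:bud}
\limsup_{N\to\infty}\Big\|\frac1N\sum_{t=1}^N\E g_t\Big\|\le1.
\end{equation}
Here $\delta$ depends only on $\eps$ and $A$, and $\delta\to0$ as $\eps\to0$.
\end{lemma}

\begin{IEEEproof}
Fix the value of $\cF_t$. The file is still uniform, and all contents and messages up to round $t$ are functions of it. With entropies taken under this conditioning, put $f_t(S)=\Ent(W_S(t))/\ell$. This is a profile bounded by $M$. Put $g_t(u,v)=\E[\min\{G_t(u,v),A\}\mid\cF_t]$. We have
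\[
\Ent(W_S(t))\le \Ent(Y_t)+\Ent(W_{S\setminus s_t}(t-1))+\Ent\big(W_S(t)\mid Y_t,W_{S\setminus s_t}(t-1)\big).
\]
The first term is at most $\eps\ell$, and the second equals $\ell f_{t-1}(S\setminus s_t)$. Once $Y_t$ and $W_{S\setminus s_t}(t-1)$ are given, the schedule is fixed. By induction along the schedule, everything computed in $S$ is then determined by the $\ell G_t\into{S}$ bits that enter $S$. Hence the third term is at most the conditional expectation of $\ell\min\{G_t\into{S},A\}$, which is at most $\ell g_t\into{S}$. This proves \eqref{eq:step}.

Fano's inequality gives $M\le\E f_t(D)+\eps+\eps M+h(\eps)$, where $h$ is the binary entropy function. Since $f_t\le A$, it follows that $M\le2A+3$. So \eqref{eq:fano} holds with $\delta=(2A+4)\eps+h(\eps)$. Finally, the truncated matrices are bounded, so \eqref{eq:bud} follows from (iii), the convexity of $\|\cdot\|$, and the reverse Fatou lemma.
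\end{IEEEproof}

In the other direction, call a sequence of $M$-profiles $f_t$ and traffic matrices $g_t$ a \emph{plan} if $(f_t,g_t)$ is a function of $Z_0,\dots,Z_t$, the matrix $g_t$ is supported on $E_{s_t}$, and
\begin{equation}\label{eq:plan}
f_t(S)\le f_{t-1}(S\setminus s_t)+g_t\into{S}\qquad\text{for all }S\subseteq V,\ t\ge1.
\end{equation}

\begin{lemma}\label{lem:code}
Suppose that a plan satisfies $\limsup_N\|\frac1N\sum_{t=1}^Ng_t\|\le c$ almost surely, where $c\ge1$. Then $\ccap(\cN)\ge M/c$. File sizes arbitrarily close to $M/c$ are attained by deterministic zero-error linear protocols over $\F_{2^n}$.
\end{lemma}

The proof is given in the Appendix. It uses the greedy choice of coding vectors from \cite{Jaggi} and the treatment of cycles from \cite{ACLY}. As in \cite{Wu}, it maintains finitely many rank conditions, so that one field suffices for all time.

For memoryless failures, the \emph{static capacity} $\Cst(\cN)$ is the supremum of the $M$ for which there are an $M$-profile $f$ and matrices $g^v$ supported on $E_v$ such that
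\begin{equation}\label{eq:static}
f(S)-f(S\setminus v)\le g^v\into{S}\quad\text{for all }v\in S\subseteq V,\qquad \Big\|\sum_vp_vg^v\Big\|\le1 .
\end{equation}
Lemma \ref{lem:code} and the law of large numbers give $\Cst\le\ccap$. Conversely, consider any deterministic zero-error protocol without a controller whose traffic depends only on the failed node. It satisfies \eqref{eq:step} and \eqref{eq:fano} with $\eps=\delta=0$, so the infimum of $f_t$ over all times and histories satisfies \eqref{eq:static}. Thus $\Cst$ is the capacity of the \emph{best} history-independent allocation of traffic.

\section{The Homogeneous Model}\label{sec:hom}

\begin{theorem}\label{thm:hom}
Let the failures be uniform, let $\alpha_v=\alpha$ for all $v$, and let the budget be $\sum_{u,v}g(u,v)\le\gamma$. Then for every $1\le k\le n$, under unrestricted repair,
\[
\ccap(\cN)=\sum_{i=1}^k\min\Big\{\alpha,\frac{n-i}{n-1}\,\gamma\Big\}.
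\]
The same holds under newcomer repair, and with upload budgets $\beta_u=\gamma/n$ in place of the total budget.
\end{theorem}

The proof uses the following lemma, which applies to every network with memoryless failures.

\begin{lemma}\label{lem:drift}
Let the failures be memoryless and let $M=\ccap(\cN)$. There are an $M$-profile $f$ and a traffic matrix $g$, supported on $\bigcup_vE_v$ and with $\|g\|\le1$, such that
\begin{equation}\label{eq:drift}
\sum_{v\in S}p_v\big(f(S)-f(S\setminus v)\big)\le g\into{S}\qquad\text{for all }S\subseteq V.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Apply Lemma \ref{lem:ent} to an $\eps$-good protocol. The profile $f_{t-1}$ is a function of $\cF_{t-1}$, so it is independent of $s_t$. Taking expectations in \eqref{eq:step} gives
\[
\E f_t(S)\le\sum_{v\in V}p_v\,\E f_{t-1}(S\setminus v)+\E g_t\into{S}+\eps .
\]
Put $\bar f=\frac1N\sum_{t=0}^{N-1}\E f_t$ and $\bar g=\frac1N\sum_{t=1}^N\E g_t$. Average the inequality over $t=1,\dots,N$ and use $f_0(S)-f_N(S)\le\alpha(S)$. We obtain
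\begin{equation}\label{eq:finite}
\sum_{v\in S}p_v\big(\bar f(S)-\bar f(S\setminus v)\big)\le\bar g\into{S}+\eps+\frac{\alpha(S)}N .
\end{equation}
All entries of $\bar f$ and $\bar g$ lie in $[0,A]$. Take a subsequential limit as $N\to\infty$. Then take another along protocols with $\eps\to0$ whose file sizes tend to $\ccap(\cN)$. By \eqref{eq:fano} and \eqref{eq:bud}, the limit has the required properties.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:hom}]
Take $f$ and $g$ from Lemma \ref{lem:drift}, and let $F_i$ be the average of $f(S)$ over the sets of size $i$. A given link enters a uniformly random $i$-set with probability $i(n-i)/(n(n-1))$. Averaging \eqref{eq:drift} over these sets therefore gives
\[
\frac in\,(F_i-F_{i-1})\le\frac{i(n-i)}{n(n-1)}\,\gamma .
\]
Also $F_i-F_{i-1}\le\alpha$, since $f$ is a profile. Summing over $i\le k$ yields $\ccap(\cN)=F_k\le C_{n,k}(\alpha,\gamma)$.

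Achievability is due to \cite{DGWWR,Wu}. In our terms, let $g^v$ equal $\gamma/(n-1)$ on every link into $v$ and zero elsewhere. Let $f(S)$ be the sum of the first $\min\{|S|,k\}$ terms of \eqref{eq:dim}. Then \eqref{eq:static} holds. This solution uses newcomer repair, and each node uploads $\gamma/n$ units per round on average.
\end{IEEEproof}

\begin{remark}\normalfont
The converse does not need an infinite time horizon. Suppose that a zero-error protocol without a controller runs for only $N$ rounds, with expected traffic $N\gamma$ in total. Using \eqref{eq:finite} in place of \eqref{eq:drift} gives $M\le C_{n,k}(\alpha,\gamma)+kn\alpha/N$.
\end{remark}

\section{General Networks}\label{sec:gen}

We now allow arbitrary node sizes, links, budgets and Markov failures, and we assume that $k\le n-1$. Fix $T\ge1$. Consider the words $\sigma=(z_0,\dots,z_t)$, $0\le t\le T$, that have positive probability $P(\sigma)$ under the chain. For $t\ge1$, let $\sigma^-=(z_0,\dots,z_{t-1})$ and $s_\sigma=s(z_t)$. Define $C_T$ as the largest $M$ for which there exist $M$-profiles $f_\sigma$ and, for $t\ge1$, traffic matrices $g_\sigma$ supported on $E_{s_\sigma}$, such that
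\begin{equation}\label{eq:LP}
f_\sigma(S)\le f_{\sigma^-}(S\setminus s_\sigma)+g_\sigma\into{S}\quad\text{for all }S\subseteq V,
\qquad
\Big\|\frac1T\sum_\sigma P(\sigma)g_\sigma\Big\|\le1 .
\end{equation}
This is a finite linear program in $M$, $f_\sigma$ and $g_\sigma$.

For each $v$, choose a spanning tree in $E_v$ directed toward $v$, and let $J_v$ be its $0/1$ traffic matrix. Put $\kappa=\max_v\|J_v\|$. Let $\tau$ be the expected number of rounds until every node has failed. For uniform failures, $\tau=nH_n$, where $H_n=\sum_{j=1}^n1/j$. Note that $C_T>0$: for small $M$ we can take $g_\sigma=MJ_{s_\sigma}$ and $f_\sigma(S)=M$ for all $S\ne\emptyset$.

\begin{theorem}\label{thm:gen}
For every network with $k\le n-1$ and every $T\ge1$,
\[
\frac1{C_T}\le\frac1{\ccap(\cN)}\le\frac1{C_T}+\frac{\tau\kappa}T .
\]
In particular, $\ccap(\cN)=\lim_{T\to\infty}C_T$. The capacity is approached by deterministic zero-error linear protocols over $\F_{2^n}$ whose operations are chosen by a finite-state machine driven by $(Z_t)$.
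\end{theorem}

\subsection{The upper bound}

\begin{lemma}\label{lem:up}
$\ccap(\cN)\le C_T$.
\end{lemma}

\begin{IEEEproof}
Apply Lemma \ref{lem:ent} to an $\eps$-good protocol with file size $M$. For $\sigma=(z_0,\dots,z_t)$, put
\[
f_\sigma=\frac1N\sum_{j=0}^{N-1}\E\big[f_{j+t}\mid(Z_j,\dots,Z_{j+t})=\sigma\big],
\]
and for $t\ge1$ define $g_\sigma$ in the same way from $g_{j+t}$. By the Markov property, $f_{j+t-1}$ is conditionally independent of $Z_{j+t}$ given $Z_j,\dots,Z_{j+t-1}$. Hence \eqref{eq:step} implies
\[
f_\sigma(S)\le f_{\sigma^-}(S\setminus s_\sigma)+g_\sigma\into{S}+\eps .
\]
Let $|D|\ge k$. The variable $M-f_{j+t}(D)$ is nonnegative and has mean at most $\delta$. By stationarity, $M-\delta/P(\sigma)\le f_\sigma(D)\le M$. Also, entrywise,
\[
\frac1T\sum_\sigma P(\sigma)g_\sigma=\frac1{NT}\sum_{j=0}^{N-1}\sum_{t=1}^T\E g_{j+t}\le\frac1N\sum_{t=1}^{N+T}\E g_t .
\]
Keep $T$ fixed and pass to subsequential limits as in Lemma \ref{lem:drift}. We obtain a solution of \eqref{eq:LP} with $M=\ccap(\cN)$.
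\end{IEEEproof}

\subsection{A protocol that approaches capacity}

A solution of \eqref{eq:LP} may begin with a favorable profile and end with an unfavorable one, so it cannot simply be repeated. We show that the most favorable profile can be restored at a cost that does not depend on $T$, without interrupting data retrieval.

\begin{lemma}\label{lem:reset}
Let $f$ be an $M$-profile. For $B\subseteq V$, define
\[
f^B(S)=\min\{M,\ f(S\setminus B)+\alpha(S\cap B)\}.
\]
Then $f^B$ is an $M$-profile, $f^\emptyset=f$, and $f^V$ dominates every $M$-profile. Moreover, for all $v$ and $S$,
\[
f^{B\cup v}(S)\le f^B(S\setminus v)+MJ_v\into{S}.
\]
\end{lemma}

\begin{IEEEproof}
Adding a node $u$ to $S$ increases $f^B(S)$ by an amount in $[0,\alpha_u]$, and $f\le f^B\le M$. So $f^B$ is an $M$-profile. Every $M$-profile is bounded by $f^V(S)=\min\{M,\alpha(S)\}$.

For the last inequality there are three cases. If $v\notin S$, then $f^{B\cup v}(S)=f^B(S)$. If $v\in S\ne V$, then the tree path to $v$ from a node outside $S$ enters $S$, so $J_v\into{S}\ge1$. If $S=V$, then $f^B(V\setminus v)=M$ because $k\le n-1$.
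\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:gen}]
The first inequality is Lemma \ref{lem:up}. For the second, take a solution of \eqref{eq:LP} with $M=C_T$. We define a plan that starts from any $M$-profile and works in blocks of $T$ rounds.

Suppose that the profile at time $jT$ is $f$. Up to and including the round by which every node has failed within the block, use the traffic $MJ_v$ when $v$ fails. The profile is $f^B$, where $B$ is the set of nodes that have failed so far in the block. In each remaining round $jT+t$ of the block, use $(f_\sigma,g_\sigma)$ with $\sigma=(Z_{jT},\dots,Z_{jT+t})$. Condition \eqref{eq:plan} holds in the first phase by Lemma \ref{lem:reset} and in the second by \eqref{eq:LP}. It holds at the change of phase because $f^V\ge f_{\sigma^-}$.

The words $(Z_{jT},\dots,Z_{jT+T})$, $j\ge0$, form a stationary irreducible chain, since $(Z_t)$ is irreducible and aperiodic. The traffic of a block is a function of its word. By the ergodic theorem, the time-averaged traffic converges almost surely to the expected traffic of a block divided by $T$. The first phase has expected length at most $\tau$, so the norm of this limit is at most $c=1+\tau\kappa M/T$. Lemma \ref{lem:code} gives $\ccap(\cN)\ge M/c$, which is the second inequality.

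To run the protocol of Lemma \ref{lem:code}, one needs only the word observed so far in the current block and the current coding subspaces. These take finitely many values.
\end{IEEEproof}

\section{The Fixed-Cost Model With Two-Way Budgets}\label{sec:fixed}

In the fixed-cost model of \cite{AKG,EB}, the nodes are large and $V=U\cup L$. Nodes in $U$ have upload budget $\beta_1$, and nodes in $L$ have upload budget $\beta_2\le\beta_1$. Theorem \ref{thm:gen} applies to this model. We now show that if the budgets limit downloads as well, then the capacity has an exact formula, for any number of groups.

For nonnegative weights $w_{uv}=w_{vu}$ on the pairs of nodes, let $w[D]$ be the total weight of the pairs that have at least one end in $D$. Let $\deg_w(v)=\sum_uw_{uv}$.

\begin{theorem}\label{thm:two}
(a) Let the failures be uniform. Suppose that the average upload and the average download of each node $v$ are both limited to $\beta_v$, and that $\alpha_v\ge n\beta_v$. Then, under unrestricted or newcomer repair,
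\[
\ccap(\cN)=\max_{w:\ \deg_w(v)\le n\beta_v\ \forall v}\ \ \min_{|D|=k}w[D].
\]
(b) Let the failures be memoryless with arbitrary probabilities $p_v$. Suppose that in every round the links are the two orientations of the edges of a connected graph with edge weights $w$. Let the budgets be $g(u,v)\le p_vw_{uv}$, and let $\alpha_v\ge\deg_w(v)$. Then
\[
\ccap(\cN)=\min_{|D|=k}w[D].
\]
\end{theorem}

The proof relies on an explicit solution of the inequalities \eqref{eq:drift}.

\begin{lemma}\label{lem:phi}
If a profile $f$ and a matrix $g$ satisfy \eqref{eq:drift}, then $f\le\varphi_g$, where
\[
\varphi_g(S)=\sum_{v\in S}\frac1{p_v}\Big(\sum_{u\notin S}g(u,v)+\sum_{u\in S\setminus v}\frac{p_u}{p_u+p_v}\,g(u,v)\Big).
\]
\end{lemma}

\begin{IEEEproof}
We first show that $\varphi_g$ satisfies \eqref{eq:drift} with equality. By linearity, we may assume that $g$ equals $1$ on one link $(u,v)$ and $0$ elsewhere. If $v\notin S$, both sides vanish. If $v\in S$ and $u\notin S$, both sides equal $1$. If $u,v\in S$, the right-hand side is $0$, and with $x=p_u/(p_v(p_u+p_v))$ the left-hand side is
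\[
p_vx+p_u\Big(x-\frac1{p_v}\Big)=0 .
\]
Now use induction on $|S|$, starting from $f(\emptyset)=\varphi_g(\emptyset)=0$. Writing $p(S)=\sum_{v\in S}p_v$, we have
\[
p(S)f(S)\le\sum_{v\in S}p_vf(S\setminus v)+g\into{S}\le\sum_{v\in S}p_v\varphi_g(S\setminus v)+g\into{S}=p(S)\varphi_g(S).
\]
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:two}]
For achievability we use the repair-by-transfer code of \cite{RSKR} with unequal weights, as in \cite{YSC}. Encode the file with an MDS code, assign $w_{uv}$ units of the codeword to each pair $\{u,v\}$, and store them on both nodes. A set $D$ holds $w[D]$ distinct units. So the file size can be $\min_Dw[D]$, up to rounding errors that vanish as $\ell\to\infty$. When $v$ fails, each node $u$ sends it the $w_{uv}$ units that they share. The average traffic from $u$ to $v$ is $p_vw_{uv}$, which is within the budget in both parts.

For the converse, Lemmas \ref{lem:drift} and \ref{lem:phi} give a matrix $g$ within the budget such that $\ccap(\cN)\le\varphi_g(D)$ for every $k$-set $D$. In part (b), substitute $g(u,v)\le p_vw_{uv}$. A pair with one end in $D$ contributes at most $w_{uv}$ to $\varphi_g(D)$. So does a pair inside $D$, since the two factors $p_u/(p_u+p_v)$ and $p_v/(p_u+p_v)$ sum to $1$. Hence $\varphi_g(D)\le w[D]$.

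In part (a), we first increase $g$ so that the upload of every node equals its download. If some node $u$ downloads more than it uploads, then some node $v$ uploads more than it downloads. Increase $g(u,v)$ until one of the two is balanced, and repeat. This does not change the larger of the upload and download of any node, so the budget is respected. It also does not decrease $\varphi_g$. Now put
\[
w_{uv}=\frac n2\big(g(u,v)+g(v,u)\big),
\]
so that $\deg_w(v)\le n\beta_v$. Since $g$ is balanced, the traffic entering $D$ equals the traffic leaving $D$. Therefore
\[
\varphi_g(D)=n\,g\into{D}+\frac n2\sum_{u,v\in D,\ u\ne v}g(u,v)=w[D].
\]
\end{IEEEproof}

In these networks, an explicit exact-repair code whose repair involves no arithmetic is therefore optimal among all protocols.

\begin{remark}\label{rem:hard}\normalfont
Take unit weights in part (b). The capacity is then the number of edges minus the largest number of edges spanned by $n-k$ vertices. Its value decides whether the graph has a clique of size $n-k$. Computing the capacity of a general network is thus NP-hard.
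\end{remark}

\begin{example}\label{ex:main}\normalfont
The running example of \cite{EB} has $n=20$, $k=13$, $|U|=|L|=10$ and $\beta_1=2\beta_2$. Take $\beta_2=1$. The best lower bound given there is $217.7$. It becomes $229.2$ after multiplication by $20/19$, which accounts for budget that the scheme leaves unused.

Put weight $20/9$ on the pairs within $U$, weight $2$ on the pairs between $U$ and $L$, and weight $0$ within $L$. The total weight is $300$, and seven nodes span weight at most $140/3$. This gives a file of size $760/3\approx253.3$.

With two-way budgets this is optimal. Indeed, let $x,y,z$ be the total weights within $U$, between the groups, and within $L$. Then $2x+y\le400$ and $y+2z\le200$. The average of $w[D]$ over the complements of the $7$-subsets of $U$ is
\[
\tfrac8{15}x+y+z\le\tfrac4{15}(2x+y)+\tfrac{11}{15}(y+2z)\le\tfrac{760}3 .
\]
With upload budgets alone, the same code and Theorem \ref{thm:hom} with $\gamma=30$ give $253.3\le\ccap(\cN)\le266.9$.
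\end{example}

\section{Networks With Memory}\label{sec:mem}

Following \cite[Sec.~IV]{EB}, suppose that the data collector knows the history and chooses which $k$ nodes to contact. Condition (ii) of Definition \ref{def:cap} is then required only for one $k$-set, which is a function of $\cF_t$. Denote the resulting capacity by $\ccap^m(\cN)$. A lower bound on it was given in \cite{EB}. The next theorem finds its value, with no restriction on downloads.

\begin{theorem}\label{thm:mem}
Let the failures be uniform, and let the upload budgets satisfy $\max_v\beta_v\le\frac12\sum_v\beta_v$. Put $M=\frac n2\sum_v\beta_v$ and assume that $\alpha_v\ge M$ for all $v$. Then, under unrestricted or newcomer repair, $\ccap^m(\cN)=M$ for every $k\ge1$. If $k\ge n-1$, then also $\ccap(\cN)=M$.
\end{theorem}

The condition on the budgets holds in every fixed-cost network with $|U|\ge2$.

\begin{IEEEproof}
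A protocol of either kind satisfies Definition \ref{def:cap} with $k=n$. By Lemmas \ref{lem:drift} and \ref{lem:phi}, both capacities are at most $\varphi_g(V)=\frac n2\sum_{u,v}g(u,v)\le M$.

For achievability, divide a circle of circumference $2M$ into arcs of lengths $n\beta_v$. Let $w_{uv}$ be the measure of the set of points in arc $u$ whose antipodes lie in arc $v$. No arc is longer than a half circle, so $\deg_w(v)=n\beta_v$ and the total weight is $M$. If $k\ge n-1$, the code in the proof of Theorem \ref{thm:two} stores a file of size $M$.

For a state-aware collector, fix a large $N$ and cycle through the pairs $\{u,v\}$ of positive weight. For $\lceil Nw_{uv}\rceil$ rounds, both nodes of the pair hold the whole file, and each restores the other after a failure. To pass to the next pair, continue to maintain the current one, and give the file to each node of the next pair when it next fails. A transition takes at most $2n$ rounds on average, with traffic at most $M$ per round.

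A cycle thus has expected length $NM+O(1)$ as $N\to\infty$. During a cycle, the expected upload of node $u$ is $NM\deg_w(u)/n+O(1)=NM\beta_u+O(1)$. By the law of large numbers, the budgets are met after scaling the file by $1-O(1/N)$. At all times the collector knows a node that holds the whole file.
\end{IEEEproof}

In Example \ref{ex:main} we obtain $\ccap^m(\cN)=300$.

\section{Extensions: The Gain Over Static Repair}\label{sec:gain}

In the networks of Theorems \ref{thm:hom} and \ref{thm:two}, static repair is optimal. We now find how far from optimal it can be.

\begin{theorem}\label{thm:gain}
Suppose that the failures are memoryless and that the set of links $E_v$ does not depend on $v$. Then
\[
\ccap(\cN)\le(n-1)\,\Cst(\cN).
\]
For every $n\ge2$, equality holds in some network with uniform failures and unrestricted repair.
\end{theorem}

\begin{IEEEproof}
Take $f$ and $g$ from Lemma \ref{lem:drift}. Put $g^v(x,y)=g(x,y)/((n-1)p_v)$ for $x\ne v$, and $g^v(v,y)=0$. Then $\sum_vp_vg^v=g$. Let $v\in S$. No link entering $S$ starts at $v$, and every term on the left of \eqref{eq:drift} is nonnegative. Hence
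\[
\frac{f(S)-f(S\setminus v)}{n-1}\le\frac{g\into{S}}{(n-1)p_v}=g^v\into{S}.
\]
So $f/(n-1)$ satisfies \eqref{eq:static}, which proves the inequality.

For equality, take $k=n-1$, node sizes at least $n(n-1)$, and the single constraint $\sum_{u>v}g(u,v)\le1$. Every link entering $\{1,\dots,v\}$ is counted by this constraint. Apply \eqref{eq:static} to this set and the node $v$, and sum over $v$. The sum telescopes to $M\le\sum_v\|g^v\|\le n$. Thus $\Cst\le n$.

Now consider a protocol in which nodes $j,\dots,n$ hold the whole file, where $j\le n-1$ and initially $j=1$. If a node $v>j$ fails, node $j$ restores it at no cost. If node $j<n-1$ fails, increase $j$ by one. If node $j=n-1$ fails, node $n$ sends the file to node $1$. Node $1$ forwards it to all the others at no cost, and $j$ returns to $1$. Two nodes hold the file after every round, so any $n-1$ nodes recover it. A cycle costs $M$ and lasts $n(n-1)$ rounds on average. Hence $\ccap\ge n(n-1)$.
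\end{IEEEproof}

The gain is unbounded even in the fixed-cost model with newcomer repair and equal failure probabilities.

\begin{proposition}\label{prop:one}
Consider a fixed-cost network with $n\ge4$, $k=n-1$, uniform failures and $U=\{u\}$. If $\beta_1$ and the node sizes are sufficiently large, then $\Cst=n(n-1)\beta_2$ under both kinds of repair, and
\begin{align*}
\ccap(\cN)&=H_{n-1}\,\Cst&&\text{under unrestricted repair},\\
\ccap(\cN)&\ge\tfrac13(H_{n-1}-1)\,\Cst&&\text{under newcomer repair}.
\end{align*}
\end{proposition}

\begin{IEEEproof}
All traffic entering a set that contains $u$ is uploaded by $L$. Order the nodes with $u$ first, and sum \eqref{eq:static} over the initial segments as in the preceding proof. This gives $\Cst\le n(n-1)\beta_2$. The value is attained by storing one copy of the file on $u$ and dividing a second copy equally among $L$.

\emph{Unrestricted repair.} Take $f$ from Lemma \ref{lem:drift}, and let $F_j$ be the average of $f(S\cup u)$ over the $j$-sets $S\subseteq L$. By \eqref{eq:drift}, $F_0\le n(n-1)\beta_2$ and $j(F_j-F_{j-1})\le n(n-1-j)\beta_2$. Hence
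\[
\ccap(\cN)=F_{n-1}\le n\beta_2\Big(n-1+\sum_{j=1}^{n-1}\frac{n-1-j}j\Big)=n(n-1)\beta_2H_{n-1}.
\]
For achievability, call a node a \emph{holder} if it has the whole file. Start with all nodes as holders. Until $u$ fails, it restores every failed node. After that, make no repairs until one holder is left. In that round, the remaining holder sends the file to $u$, which sends it to all the others. A cycle has expected length $n+\sum_{j=2}^{n-1}n/j=nH_{n-1}$. It contains one upload of size $M$ by a uniformly distributed node of $L$. This matches the upper bound.

\emph{Newcomer repair.} We keep at least two holders in $L$ by the following rules. While $u$ is a holder, it gives the file to every node of $L$ that fails. Otherwise, a failed node of $L$ receives the file only if a single holder is left, and that holder sends it. When $u$ fails, it receives the file only if $L$ has exactly two holders, and each of them sends half.

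A cycle begins whenever $u$ receives the file. The next failure of $u$ comes after $n$ rounds on average. At that point the number $K$ of holders in $L$ is uniform on $\{2,\dots,n-1\}$, because $u$ and the $n-3$ non-holders first fail in uniformly random order. If $K=2$, the cycle ends. Otherwise it takes $n(H_K-\frac32)$ rounds on average to return to two holders. It then takes $n$ more rounds on average until $u$ fails, and during these the two holders fail twice on average.

The expected upload of $L$ per cycle is therefore at most $3M$. The expected length of a cycle is
\[
n\Big(\E H_K+\frac12-\frac1{n-2}\Big)\ge n\,\E H_K\ge\frac n{n-1}\sum_{j=1}^{n-1}H_j\ge n(H_{n-1}-1).
\]
The set of holders is a Markov chain in which $V$ is reachable from every state. Its stationary distribution is thus unique, and so it is invariant under permutations of $L$. Hence the nodes of $L$ share the upload equally. The budget is met when $3M\le n(n-1)(H_{n-1}-1)\beta_2$.
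\end{IEEEproof}

\section{Concluding Remarks}

Under uniform random failures, no point-to-point protocol improves on the tradeoff of regenerating codes, for any number of nodes or any fault tolerance. In heterogeneous networks the history of failures can be worth a factor of $n-1$, and Theorem \ref{thm:gen} gives the capacity to any accuracy.

Several questions remain. For the fixed-cost model with upload budgets alone and general $k$, we have only the characterization of Theorem \ref{thm:gen}, and not a closed form. The programs \eqref{eq:LP} have size exponential in $n$ and $T$. Remark \ref{rem:hard} shows that the general problem is hard, but two groups of nodes may admit an efficient algorithm. The codes of Lemma \ref{lem:code} use functional repair and are found by an exhaustive search. Finally, we count a bit once for each node that receives it. Theorem \ref{thm:hom} therefore does not apply to a broadcast medium, or to a central repairer whose writes are free, as in \cite{Luby}.

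\appendix[Proof of Lemma \ref{lem:code}]

Let $q=2^n$, fix a positive integer $b$, and put $m=\lfloor b^2M\rfloor$ and $a_v=\lceil b^2\alpha_v\rceil$. The file is a vector $X\in\F_q^m$. Node $v$ is described by a subspace $Q_v\subseteq\F_q^m$, and it stores the inner products of $X$ with a basis of $Q_v$. Let $Q_S=\sum_{v\in S}Q_v$ and $\rho(S)=\dim Q_S$. We maintain the invariant that, after round $t$,
\begin{equation}\label{eq:inv}
\dim Q_v\le a_v\quad\text{for all }v,\qquad \rho(S)\ge\lfloor b^2f_t(S)\rfloor\quad\text{for all }S.
\end{equation}
Since $f_t$ is an $M$-profile, any $k$ nodes then recover the file.

We use the fact that a vector space over $\F_q$ is not a union of fewer than $q$ proper subspaces. Whenever a vector is to be chosen, we take the first suitable one in a fixed order. All subspaces are then known functions of the history.

\emph{Compression.} Suppose that $\dim Q_v>a_v$. Choose $x_1,\dots,x_{a_v}\in Q_v$ in turn. For each of the $2^{n-1}$ sets $S\not\ni v$, require $x_i$ to lie outside $Q_S+\langle x_1,\dots,x_{i-1}\rangle$, unless that space contains $Q_v$. Replace $Q_v$ by the span of the chosen vectors. The rank of $S\cup v$ becomes $\min\{\rho(S)+a_v,\rho(S\cup v)\}$. Every profile $f$ satisfies $\lfloor b^2f(S\cup v)\rfloor\le\lfloor b^2f(S)\rfloor+a_v$. So compression preserves the bounds $\rho\ge\lfloor b^2f\rfloor$. To establish \eqref{eq:inv} at time $0$, start with $Q_v=\F_q^m$ for all $v$ and compress the nodes one at a time.

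\emph{Transmission.} To send one symbol from $u$ to $v$, choose $x\in Q_u$ outside every $Q_S$ that does not contain $Q_u$. There are at most $2^{n-1}$ such sets $S$. Send the inner product of $x$ and $X$, and add $x$ to $Q_v$. If the link $(u,v)$ enters $S$, then
\begin{equation}\label{eq:alt}
\rho_{\rm new}(S)=\rho_{\rm old}(S)+1\qquad\text{or}\qquad\rho_{\rm new}(S)=\rho_{\rm old}(S\cup u).
\end{equation}
The ranks of all other sets are unchanged.

\emph{A round.} Set $Q_{s_t}=\{0\}$ and make $b+n$ passes. In each pass, send $\lceil b\,g_t(u,v)\rceil$ symbols over every link $(u,v)$, in any fixed order.

Fix a set $S$ and trace its final rank backward through the transmissions. At each transmission that enters the current set, \eqref{eq:alt} lets us either record a gain of one or enlarge the set by the sender. The final rank of $S$ equals the total gain plus the rank, just after the erasure, of the last set reached. The set is enlarged at most $n$ times, so it stays constant throughout each of at least $b$ passes. A pass with constant set $S'$ contributes a gain of at least $b\,g_t\into{S'}$. Among these passes, choose one whose set $S'$ minimizes $g_t\into{S'}$. This set contains $S$ and is contained in the last set reached. By \eqref{eq:inv} at time $t-1$ and by \eqref{eq:plan}, the final rank satisfies
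\[
\rho(S)\ge\lfloor b^2f_{t-1}(S'\setminus s_t)\rfloor+b^2g_t\into{S'}>b^2f_t(S')-1\ge b^2f_t(S)-1 .
\]
Since $\rho(S)$ is an integer, $\rho(S)\ge\lfloor b^2f_t(S)\rfloor$. Compressing the nodes now restores \eqref{eq:inv}.

\emph{Accounting.} In round $t$, at most $(b+n)(b\,g_t(u,v)+1)$ symbols cross the link $(u,v)$, and each symbol has $n$ bits. Fix $\eta>0$ and take $\ell=(1+\eta)\,c\,n\,b^2$. For large $b$, both the node sizes and condition (iii) of Definition \ref{def:cap} are respected. The file size $nm/\ell$ tends to $M/((1+\eta)c)$ as $b\to\infty$. Letting $\eta\to0$ completes the proof. \hfill\IEEEQED

\end{document}
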